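# Sharp operator estimates for arbitrary Neumann sieves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neumann Laplacian on a domain cut by a finely perforated hyperplane is approximated by a δ′-interaction. For critical holes at spacing ρ, Khrabustovskyi's operator estimates give an error of order ρ^{1/2} at best. We prove the rate ρ in every dimension and show that it is optimal. The estimate extends to arbitrary measurable sets of holes, with a constant depending only on their capacity density. The holes may approach the outer boundary, a case that was left open. We also give a necessary and sufficient condition for norm resolvent convergence.

## 1. Setting and results

Let $n\ge2$, write $x=(y,t)\in\mathbb R^{n-1}\times\mathbb R$, and put $H=\{t=0\}$. Let $\Omega\subset\mathbb R^n$ be open, with $\Gamma=\Omega\cap H\neq\emptyset$. We always assume:

**(G)** There are $r_0\in(0,1]$ and $L$ such that for every $z\in H$ we have $\Omega\cap B(z,r_0)=G\cap B(z,r_0)$. Here $G$ is $\emptyset$, $\mathbb R^n$, or an epigraph $\{x+s\nu:x\perp\nu,\ s>\Phi(x)\}$, with $\nu\in H$ a unit vector and $\Phi$ an $L$-Lipschitz function.

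This holds for bounded convex domains, and for bounded $C^1$ domains whose boundary meets $H$ transversally. It also holds in the special case

**(S)** $\{|t|<r_0\}\subset\Omega$.

Put $\rho_0=r_0/8$. Functions are real-valued, and $\|\cdot\|$ denotes an $L^2$ norm or the operator norm on $L^2(\Omega)$. Unless stated otherwise, $C$ depends only on $n,r_0,L$.

Let $V=H^1(\Omega\setminus H)$, and let $[v]$ be the jump of $v$ across $\Gamma$. For a measurable set of holes $D\subset\Gamma$, put $V_D=\{v\in V:[v]=0\text{ a.e. on }D\}$. For $0\le\gamma\in L^\infty(\Gamma)$ and $f\in L^2(\Omega)$, define $R_Df\in V_D$ and $R_\gamma f\in V$ by
$$
(R_Df,v)_V=(f,v)\quad(v\in V_D),\qquad
(R_\gamma f,v)_V+\int_\Gamma\gamma[R_\gamma f][v]=(f,v)\quad(v\in V).
$$
For relatively open $D$, $R_D$ is the resolvent at $-1$ of the Neumann Laplacian on $(\Omega\setminus H)\cup D$. The operator $R_\gamma$ is the resolvent of the δ′-interaction. Conditions on subsets of $H$ always refer to traces and hold almost everywhere.

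We call $D=\bigcup_kD_k$ **$(\rho,M)$-separated** if there are disjoint balls $B_k=B(x_k,\rho_k)$, with $x_k\in H$ and $\rho_k\le\rho$, such that $D_k\subset B(x_k,\rho_k/2)$ and
$$
c_k:=\min\{\|\nabla U\|^2:U\in H^1_0(B_k),\ U\ge1\text{ on }D_k\}\le M\rho_k^{n-1}.
$$
The balls may cross $\partial\Omega$. Let $U_k$ be the minimiser, let $S_k=B_k\cap H$, and let $\langle\cdot\rangle_k$ be the mean over $S_k$. Define $\kappa_{s,s'}$ as the best constant in
$$
\Big|\tfrac14\sum_kc_k\langle g\rangle_k\langle h\rangle_k-\int_\Gamma\gamma gh\Big|\le\kappa_{s,s'}\|g\|_{H^s(H)}\|h\|_{H^{s'}(H)} .
$$

### Known results

The hypotheses of Khrabustovskyi [1] imply:

**(K)** Condition (S) holds, $\gamma\in C^1\cap W^{1,\infty}$, $D$ is $(\rho,M)$-separated, and $D_k\subset B(x_k,d_k)$ with $\alpha:=\sup_k d_k/\rho_k\le1/8$.

Let $\eta$ equal $|\ln\alpha|^{-1/2}$, $\alpha^{1/2}$, $\alpha|\ln\alpha|$, $\alpha$ for $n=2$, $n=3$, $n=4$, $n\ge5$, respectively. The main theorem of [1] is
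$$
\|R_D-R_\gamma\|\le C(\kappa_{3/2,1/2}+\eta),\tag{1.1}
$$
with an additional logarithmic term if $n=2$. The same bound holds in the $L^2\to V$ norm after adding a corrector. For regularly distributed critical holes [1, §4.2], the resulting rate is $\rho^{1/2}$ for $n=3$, $\rho^{1/2}|\ln\rho|$ for $n=4$, and $\rho^{1/(n-2)}$ for $n\ge5$.

The sequel [2], on sieves of positive thickness, replaces $\eta$ by $\min\{\eta,\rho^{1/2}\}$. Both papers use $H^2$ regularity and leave open the case of holes approaching $\partial\Omega$; see [1, Remarks 2.5 and 3.15].

For a planar strip with alternating boundary conditions, which corresponds to a symmetric sieve with $n=2$, Borisov, Bunoiu and Cardone [3] obtained the $L^2$ rate $\rho|\ln\rho|$. The results for arbitrary sieves [4] and random sieves [5] are qualitative.

### New results

For $v\in V$ and $t>0$, put $\hat v(y,t)=v(y,t)-v(y,-t)$, after extending $v$ across $\partial\Omega$ as in §2. Let $P=H\times(0,\rho)$, and let $W$ be the bounded weak solution of
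$$
\Delta W=0\text{ in }P,\quad W=1\text{ on }D,\quad \partial_tW=0\text{ on }H\setminus D,\quad W(\cdot,\rho)=0.\tag{1.2}
$$
Define a coupling by $\gamma_{D,\rho}=-\frac12\partial_tW(\cdot,\rho)$, and a corrector by
$$
Kv(y,\pm t)=\mp\tfrac12(W\hat v)(y,t)\quad(0<t<\rho),\qquad Kv=0\quad(|t|\ge\rho).\tag{1.3}
$$
The capacity density of $D$ at scale $\rho$ is
$$
M_\rho(D)=\sup_Q\rho^{1-n}\min\{\|\nabla h\|^2:h\in H^1(P),\ h=1\text{ on }D\cap Q,\ h(\cdot,\rho)=0\}.
$$
Here and below, $Q\subset H$ denotes an axis-parallel cube of side $\rho$.

**Theorem 1 (arbitrary holes).** Let $D\subset\Gamma$ be measurable, $0<\rho\le\rho_0$, and $\gamma=\gamma_{D,\rho}$. Then $C^{-1}M_\rho(D)\le\|\gamma\|_{L^\infty(H)}\le CM_\rho(D)$, and
$$
\|R_D-R_\gamma\|+\|R_D-(I+K)R_\gamma\|_{L^2\to V}^2\le C(1+M_\rho(D))^3\rho .
$$
Under (S), the exponent $3$ can be replaced by $1$.

Section 4 also gives a version for closed curved interfaces. For separated holes, let $K^\sharp v=-\frac12\operatorname{sgn}(t)\sum_k\langle\hat v\rangle_kU_k$, which is the corrector of [1]. Put $X_s=\{y\in H:\operatorname{dist}(y,\partial\Omega)<s\}$.

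**Theorem 2 (separated holes).** Let $M\ge1$, $\rho\le\rho_0$ and $0\le\gamma\le M$, and let $D$ be $(\rho,M)$-separated. The constants below may depend on $M$.

(a) We have
$$\|R_D-R_\gamma\|+\|R_D-(I+K^\sharp)R_\gamma\|^2_{L^2\to V}\le C(\kappa_{1,1}+\rho).$$

(b) Suppose that disjoint measurable sets $\Gamma_k\subset\Gamma\cap B(x_k,M\rho)$ cover $\Gamma\setminus X_{M\rho}$ up to a null set, and that
$$\Big|\tfrac14c_k-\int_{\Gamma_k}\gamma\Big|\le M\rho|\Gamma_k|\quad\text{whenever }x_k\notin X_{M\rho}.$$
Then $\kappa_{1,1}\le C\rho$, and hence $\|R_D-R_\gamma\|\le C\rho$.

(c) Under (K), with $C$ also depending on $\|\gamma\|_{W^{1,\infty}}$,
$$\|R_D-R_\gamma\|\le C\big(\kappa_{3/2,1}+\rho^{1/2}\min\{\eta,\rho^{1/2}\}\big).$$

Part (c) improves both terms of (1.1): $\kappa_{3/2,1}\le\kappa_{3/2,1/2}$, and the second term gains at least a factor $\rho^{1/2}$. Part (b) covers the regularly distributed holes of [1, §4.2], where $\gamma$ is Lipschitz and $c_k=4\gamma(x_k)|\Gamma_k|(1+O(\rho))$.

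**Theorem 3 (optimality).** For every $n\ge2$ and every $\Omega$ satisfying (S), there are periodic sieves with $\rho\to0$, satisfying (K) and the hypothesis of Theorem 2(b) with $\gamma=1$ and fixed $M$, such that for some $c>0$
$$
\|R_D-R_1\|\ge c\rho,\qquad \|R_D-(I+K^\sharp)R_1\|_{L^2\to V}\ge c\rho^{1/2}.
$$

For $\beta\in L^\infty(\Gamma)$, put $\|\beta\|_*=\sup|\int_\Gamma\beta gh|$, the supremum being over $g,h$ in the unit ball of $H^1(H)$.

**Theorem 4 (criterion).** Let $D_j\subset\Gamma$ be measurable and $0\le\gamma\in L^\infty(\Gamma)$. Then $\|R_{D_j}-R_\gamma\|\to0$ if and only if there are $\rho_j\to0$ with
$$\sup_jM_{\rho_j}(D_j)<\infty\quad\text{and}\quad\|\gamma_{D_j,\rho_j}-\gamma\|_*\to0.$$
For $(\rho,M)$-separated sieves with $M$ fixed and $\rho\to0$, convergence holds if and only if $\kappa_{3/2,1/2}\to0$.

Thus Theorem 1 applies to every sequence of sieves that converges to a δ′-interaction with bounded coupling. Moreover, the sufficient condition of [1] is necessary. For bounded domains, a related description of the limit through local minimum problems is given in [4].

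**Method.** Multiplicative correctors appear in [3], and local characteristics of arbitrary perforations go back to Marchenko and Khruslov [6]. We replace $H^2$ regularity by a boundary-layer estimate, proved by the translation method of Savaré [7]. An energy identity then shows that the $L^2$ error is of the order of the square of the $H^1$ error.

## 2. A boundary-layer estimate

Choose $z_i\in H$ and $\theta_i\in C_c^\infty(B(z_i,r_0/2))$ with $\sum\theta_i=1$ on $\{|t|\le\rho_0\}$. We arrange that the balls $B(z_i,r_0)$ have bounded overlap and that the derivatives of the $\theta_i$ are uniformly bounded.

Given $v\in V$, extend each $\theta_iv$ by reflection across the graph in (G) in the direction $\nu$, whenever there is such a graph. Cut off inside $B(z_i,r_0)$ and sum over $i$. This gives $Ev\in H^1(\mathbb R^n\setminus H)$ with $Ev=v$ on $\Omega_{\rho_0}$, where $\Omega_s=\Omega\cap\{0<|t|<s\}$. The reflections preserve $t$, so
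$$
\|Ev\|_{H^j(\{0<|t|<s\})}\le C\|v\|_{H^j(\Omega_s)}\qquad(j=0,1;\ 0<s\le\infty).\tag{2.1}
$$
This is the extension used to define $\hat v$. Note that $\hat v=[v]$ on $\Gamma$.

We also have
$$
\int_{X_s}g^2\le Cs\|g\|^2_{H^1(H)}\qquad(s>0).\tag{2.2}
$$
This is trivial for $s\ge r_0/2$. For smaller $s$, the set $X_s\cap\operatorname{supp}\theta_i$ meets each line parallel to $\nu$ in a set of length at most $Cs$. Apply $H^1(\mathbb R)\subset L^\infty(\mathbb R)$ to $\theta_ig$ on these lines, and sum.

**Lemma 5.** Let $M\ge1$, $0\le\gamma\le M$, $\|f\|=1$ and $u=R_\gamma f$. Then
$$
\|u\|^2_{H^1(\Omega_s)}\le CMs\quad(0<s\le\rho_0),\qquad\|\hat u(\cdot,0)\|^2_{H^1(H)}\le CM .
$$

*Proof.* We have $\|u\|_V^2+\int_\Gamma\gamma[u]^2\le1$. The one-dimensional Sobolev inequality in $t$, applied to $Eu$, gives $\|u\|^2_{L^2(\Omega_s)}\le Cs$.

For the gradient it suffices to consider $t>0$. Fix $i$, let $G$ be the model set at $z_i$, and put $G^+=G\cap\{t>0\}$. If nonempty, $G^+$ is a Lipschitz epigraph in the direction $p=(L+1)\nu+\mathbf e_n$, with uniform constants. (Take $p=\mathbf e_n$ if $G=\mathbb R^n$.) The equation for $u$ and Green's formula show that $w=\theta_iu$ satisfies
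$$
\int_{G^+}\nabla w\cdot\nabla v=\int_{G^+}F_iv+\int_{\partial G^+}q_iv\qquad(v\in H^1(G^+)),
$$
where, with $\partial_{\rm out}$ the outward normal derivative,
$$F_i=\theta_i(f-u)-2\nabla\theta_i\cdot\nabla u-u\Delta\theta_i,\qquad q_i=u\,\partial_{\rm out}\theta_i-1_\Gamma\theta_i\gamma[u].$$
By the trace theorem, $\sum_i(\|F_i\|^2+\|q_i\|^2)\le CM$.

Take $v=w(\cdot+sp)-w$, and let $N^2=\int_{G^+\setminus(G^++sp)}|\nabla w|^2$. Integration along segments parallel to $p$ gives
$$\|v\|_{L^2(G^+)}\le Cs\|\nabla w\|,\qquad\|v\|_{L^2(\partial G^+)}\le Cs^{1/2}N.$$
Consequently
$$
N^2=\|\nabla w\|^2-\|\nabla(w+v)\|^2\le-2(\nabla w,\nabla v)\le Cs\|F_i\|\|\nabla w\|+Cs^{1/2}\|q_i\|N .
$$
Hence $N^2\le Cs(\|F_i\|^2+\|\nabla w\|^2+\|q_i\|^2)$. The set $G^+\setminus(G^++sp)$ contains $G^+\cap\{t<s\}$, so summing over $i$ proves the first estimate.

By that estimate and (2.1), the averages $s^{-1}\int_0^s\hat u(\cdot,t)\,dt$ have squared $H^1(H)$ norm at most $CM$. They converge to $\hat u(\cdot,0)$ in $L^2(H)$ as $s\to0$. This proves the second estimate. ∎

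For $u=R_\gamma f$ and $u'=R_{\gamma'}f'$, the defining equations give
$$
((R_\gamma-R_{\gamma'})f,f')=\int_\Gamma(\gamma'-\gamma)[u][u'].\tag{2.3}
$$
If $f=f'$, they also give $\|u-u'\|_V^2\le\int_\Gamma(\gamma'-\gamma)[u][u-u']$. So for $0\le\gamma,\gamma'\le M$, Lemma 5 yields
$$
\|R_\gamma-R_{\gamma'}\|+\|R_\gamma-R_{\gamma'}\|^2_{L^2\to V}\le CM\|\gamma-\gamma'\|_*.\tag{2.4}
$$

## 3. The main estimate

Write $\|\cdot\|_P$ for the norm of $H^1(P)$. Let $M\ge1$ and $\rho\le\rho_0$. Suppose that $W\in H^1_{\rm loc}(\overline P)$, a measurable $\gamma:H\to[0,M]$, and a linear functional $\ell$ on $W^{1,1}(P)$ satisfy the following.

- **(P1)** $0\le W\le1$, $W=1$ on $D$, and $W(\cdot,\rho)=0$.
- **(P2)** $\int_P\nabla W\cdot\nabla h=-2\ell(h)$ for all $h\in H^1(P)$ of bounded support that vanish on $D$. Also $\ell(Wh)=0$ for $h\in C_c^\infty(\overline P)$.
- **(P3)** The defect $\delta(h):=\int_H\gamma h-\ell(h)$ satisfies $|\delta(h)|\le M\|\nabla h\|_{L^1(P)}$.
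- **(P4)** $\int_{Q\times(0,\rho)}(|\nabla W|^2+\rho^{-2}W)\le M\rho^{n-1}$ for every $Q$.

**Proposition 6.** With $K$ defined from this $W$ by (1.3),
$$\|R_D-R_\gamma\|+\|R_D-(I+K)R_\gamma\|^2_{L^2\to V}\le CM^3\rho.$$

*Proof.* **Step 1: $W$ is a multiplier.** For $\psi\in C_c^\infty(\overline P)$, take $h=(1-W)\psi^2$ in (P2):
$$\|\psi\nabla W\|^2=2\int_P(1-W)\psi\nabla W\cdot\nabla\psi+2\ell(\psi^2).$$
Young's inequality and (P3) give
$$
\|\psi\nabla W\|^2\le4\|\nabla\psi\|^2+4\ell(\psi^2)\le CM\big(\|\psi\|_P^2+\|\psi\|^2_{L^2(H)}\big).\tag{3.1}
$$
By density this holds for all $\psi\in H^1(P)$. Hence multiplication by $W$ is bounded on $H^1(P)$, and $\|Kv\|_V\le CM^{1/2}\|v\|_V$. Since $[Kv]=-W[v]$, the operator $I+K$ maps $V$ into $V_D$. Again by density, for all $\phi,\psi\in H^1(P)$,
$$
\ell(W\phi\psi)=0,\qquad\text{and}\qquad\int_P\nabla W\cdot\nabla(\phi\psi)=-2\ell(\phi\psi)\ \text{ if }\psi=0\text{ on }D.\tag{3.2}
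$$

**Step 2: estimates near $\partial\Omega$.** Let $X=X_{2\rho}$ and $\mathcal E=X\times(0,\rho)$. Apply (2.2) on horizontal slices, and then the trace inequality on vertical segments. This gives
$$
\rho^{-1}\int_{\mathcal E}\psi^2+\int_X\psi^2\le C\|\psi\|_P^2.\tag{3.3}
$$
We claim also that
$$
\int_{\mathcal E}(|\nabla W|^2+\rho^{-2}W)\psi^2\le CM\|\psi\|_P^2.\tag{3.4}
$$
Let $Q'=3Q\times(0,\rho)$, and let $a$ be the mean of $\psi$ on $Q'$. Estimate the contribution of $a$ by (P4). For $\psi-a$, use Poincaré's inequality and apply (3.1) to $\xi(\psi-a)$, where $\xi(y)$ is a cutoff between $Q$ and $3Q$. We obtain
$$
\int_{Q\times(0,\rho)}(|\nabla W|^2+\rho^{-2}W)\psi^2\le CM\int_{Q'}(\rho^{-1}\psi^2+|\nabla\psi|^2).
$$
Summing over the cubes of a grid that meet $X$, and using (2.2) on slices, proves (3.4).

Let $\zeta(y)$ be the mollification of $1_\Gamma$ on $H$ at radius $\rho$. Then $0\le\zeta\le1$ and $|\nabla^j\zeta|\le C\rho^{-j}1_X$ for $j=1,2$. Moreover, $\zeta(y)=1_\Omega(y,t)$ for $y\notin X$ and $|t|<\rho$. By (P3) and (3.3),
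$$
\Big|\ell(\zeta\phi\psi)-\int_\Gamma\gamma\phi\psi\Big|\le CM\|\phi\|_P\|\psi\|_P.\tag{3.5}
$$
For $Z=W$ or $Z=W-W^2/2$, integration by parts in $y$ and (3.4) give
$$
\Big|\int_P\phi\psi\nabla Z\cdot\nabla\zeta\Big|\le C\int_{\mathcal E}W\big(\rho^{-2}|\phi\psi|+\rho^{-1}|\nabla(\phi\psi)|\big)\le CM\|\phi\|_P\|\psi\|_P.\tag{3.6}
$$

**Step 3: the energy error.** Let $\|f\|=1$, and put
$$u=R_\gamma f,\quad\phi=\hat u,\quad e=R_Df-u-Ku\in V_D,\quad\tau=\|Eu\|_{H^1(\{0<|t|<\rho\})}.$$
Then $\|\phi\|_P\le2\tau$, and $\tau^2\le CM\rho$ by Lemma 5. Let $v\in V_D$ with $\|v\|_V=1$, and let $\psi=\hat v$. The equations for $R_Df$ and $u$ give
$$
(e,v)_V=\int_\Gamma\gamma\phi\psi-(Ku,v)_V.\tag{3.7}
$$
In the last scalar product, replace $v$ by $Ev$ and the weight $1_\Omega$ by $\zeta$. By (3.4), the error is at most $C\|W\phi\|_{H^1(\mathcal E)}\le CM^{1/2}\tau$. The terms in which $W$ is not differentiated are $O(\tau)$. Thus
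$$
(Ku,v)_V=-\tfrac12\int_P\zeta\phi\nabla W\cdot\nabla\psi+O(M^{1/2}\tau).
$$
Now write $\zeta\phi\nabla\psi=\nabla(\zeta\phi\psi)-\zeta\psi\nabla\phi-\phi\psi\nabla\zeta$. Use (3.2) and (3.5) for the first term, (3.1) for the second, and (3.6) for the third. The result is $(Ku,v)_V=\int_\Gamma\gamma\phi\psi+O(M\tau)$. By (3.7),
$$\|e\|_V^2\le CM^2\tau^2\le CM^3\rho.$$

**Step 4: the $L^2$ error.** We have
$$(R_Df,f)=\|e\|_V^2+2(f,u+Ku)-\|u+Ku\|_V^2$$
and $(R_\gamma f,f)=2(f,u)-\|u\|_V^2-\int_\Gamma\gamma\phi^2$. Therefore
$$
((R_D-R_\gamma)f,f)=\|e\|_V^2+2(f,Ku)+\int_\Gamma\gamma\phi^2-\big(\|u+Ku\|_V^2-\|u\|_V^2\big).\tag{3.8}
$$
Since $W\phi$ vanishes at $t=\rho$, we have $\|Ku\|\le\rho\|\partial_t(W\phi)\|\le CM^{1/2}\rho$.

Only the layer $|t|<\rho$ contributes to the bracket in (3.8). Replacing $u$ by $Eu$ and $1_\Omega$ by $\zeta$ there costs $O(M\tau^2)$, by (3.4). The part of $Eu+Ku$ that is even in $t$ equals that of $Eu$. The odd part is $\frac12(1-W)\phi$ on $P$. So the bracket equals
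$$\tfrac12\int_P\zeta|\nabla((1-W)\phi)|^2+O(M\tau^2).$$
We use the pointwise identity
$$
|\nabla((1-W)\phi)|^2=(1-W)^2|\nabla\phi|^2-\nabla W\cdot\nabla((1-W)\phi^2).\tag{3.9}
$$
By (3.2), applied to $\zeta\phi$ and $(1-W)\phi$, the bracket becomes
$$
\ell(\zeta\phi^2)+\tfrac12\int_P\phi^2\nabla(W-W^2/2)\cdot\nabla\zeta+O(M\tau^2).
$$
By (3.5) and (3.6), this equals $\int_\Gamma\gamma\phi^2+O(M\tau^2)$. Hence (3.8) is $O(M^3\rho)$. Since $R_D-R_\gamma$ is self-adjoint, the proposition follows. ∎

Under (S) we have $\zeta=1$, and Steps 3 and 4 give exact identities:
$$
(e,v)_V=\delta(\phi\psi)-\tfrac12\int_P\psi\nabla W\cdot\nabla\phi+\tfrac12\int_PW(\nabla\phi\cdot\nabla\psi+\phi\psi),\tag{3.10}
$$
$$
((R_D-R_\gamma)f,f)=\|e\|_V^2+2(f,Ku)+\delta(\phi^2)+\int_P(W-\tfrac12W^2)(|\nabla\phi|^2+\phi^2).\tag{3.11}
$$

## 4. Proof of Theorem 1

**The potential.** Minimise the Dirichlet integral on $(-R,R)^{n-1}\times(0,\rho)$ subject to the two Dirichlet conditions in (1.2). The minimisers take values in $[0,1]$. Testing with $\xi^2(W-1+t/\rho)$, where $\xi$ is a cutoff, bounds their local energies independently of $R$ and of the location. A weak limit as $R\to\infty$ solves (1.2). The same local bound holds for any bounded solution, so exponentially decaying test functions are admissible.

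For $z\in H$, put $\chi(y)=\exp\big(-\frac1{4n}\sqrt{1+|y-z|^2/\rho^2}\big)$. Then $\rho|\nabla\chi|\le\chi/4$ and $\rho^2|\Delta\chi|\le\chi/4$. If $w(\cdot,\rho)=0$, then $\int_P\chi w^2\le\rho^2\int_P\chi|\nabla w|^2$, and so
$$
\int_P\nabla w\cdot\nabla(\chi w)\ge\tfrac34\int_P\chi|\nabla w|^2.\tag{4.1}
$$
Applied to the difference of two solutions, this proves uniqueness.

The function $W$ is smooth up to $t=\rho$, and $0\le W\le1-t/\rho$ by the maximum principle. Thus $\gamma\ge0$ and $m:=\|\gamma\|_\infty\le1/(2\rho)$. Green's formula gives (P2) with $\ell(h)=\int_H\gamma\,h(\cdot,\rho)$. Condition (P3) then holds with constant $m$.

Take $h=\chi t^2/\rho^2$ in (P2) and integrate by parts. Since $\Delta h\ge\rho^{-2}\chi$,
$$
\rho^{-2}\int_PW\chi\le\int_PW\Delta h=2\int_H\gamma\chi.\tag{4.2}
$$
Taking $h=\chi(1-W)$ instead gives
$$\int_P\chi|\nabla W|^2=2\int_H\gamma\chi-\int_P(W-\tfrac12W^2)\Delta\chi.$$
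Together with (4.2), this implies
$$
\int_H\gamma\chi\le\int_P\chi|\nabla W|^2\le3\int_H\gamma\chi.\tag{4.3}
$$
Thus (P4) holds with constant $Cm$, and Proposition 6 gives the error bound $C(1+m)^3\rho$.

**Comparison with the capacity density.** Using $W$ times a cutoff as a competitor, (4.2) and (4.3) give $M_\rho(D)\le Cm$.

For the converse, glue the minimisers in the definition of $M_\rho(D)$ by a partition of unity at scale $\rho$, subordinate to overlapping cubes $Q$. The resulting function $W^0$ equals $1$ on $D$, vanishes at $t=\rho$, and satisfies
$$\int_P\chi|\nabla W^0|^2\le CM_\rho(D)\rho^{n-1}.$$
For $w=W-W^0$ we have $\int\nabla w\cdot\nabla(\chi w)=-\int\nabla W^0\cdot\nabla(\chi w)$. By (4.1), it follows that $\int\chi|\nabla W|^2\le C\int\chi|\nabla W^0|^2$. So (4.3) gives $\int_H\gamma\chi\le CM_\rho(D)\rho^{n-1}$.

Finally, $W$ is nonnegative and harmonic, and it vanishes on the flat boundary $t=\rho$. The boundary Harnack inequality gives $\gamma(z)\le C\gamma(y)$ for $|y-z|<\rho/2$. Hence $m\le CM_\rho(D)$.

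**The linear bound under (S).** Use the notation of Step 3, so that $\tau^2\le C(1+m)\rho\le C$. For $h\in H^1(P)$,
$$
\|\gamma^{1/2}(h(\cdot,\rho)-h(\cdot,0))\|_{L^2(H)}\le(m\rho)^{1/2}\|h\|_P.\tag{4.4}
$$
Since $\int_H\gamma\phi^2\le1$, this gives $\ell(\phi^2)\le C$. The first inequality in (3.1) then yields $\|Ku\|_V\le C$ and $\|Ku\|\le C\rho$.

Since $\psi=0$ on $D$, (3.2) gives $\ell(\psi^2)\le\|\psi\nabla W\|\|\nabla\psi\|$. Combined with (3.1), this shows that $\ell(\psi^2)+\|\psi\nabla W\|^2\le C$. By (4.4),
$$|\delta(\phi\psi)|\le C(m\rho)^{1/2},\qquad|\delta(\phi^2)|\le C(m\rho)^{1/2}\tau.$$
Now (3.10) gives $\|e\|_V^2\le C(1+m)\rho$, and (3.11) gives the same bound for $\|R_D-R_\gamma\|$. ∎

**Corollary 7 (curved interfaces).** Let $\Gamma$ instead be a smooth compact hypersurface without boundary in an open set $\Omega$, and let $V=H^1(\Omega\setminus\Gamma)$. Using normal coordinates, define $W$, $\gamma=\gamma_{D,\rho}$ and $K$ on the Riemannian product $P=\Gamma\times(0,\rho)$. Then for all measurable $D\subset\Gamma$ and $\rho\le\rho_0(\Gamma,\Omega)$,
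$$\|R_D-R_\gamma\|+\|R_D-(I+K)R_\gamma\|^2_{L^2\to V}\le C(\Gamma,\Omega)(1+\|\gamma\|_\infty)\rho.$$

*Proof.* Each side of $\Gamma$ is locally a Lipschitz epigraph, so the proof of the first estimate in Lemma 5 applies. The bound $\gamma\le1/(2\rho)$ and the formulas (3.1), (3.2), (3.9) and (4.4) hold on the product, with the same proofs. In particular, $\|Ku\|_V\le C$.

In the layer, the Euclidean and product metrics agree up to factors $1+O(\rho)$. So (3.10) and (3.11) hold up to errors $O(\rho)$, and the preceding argument applies. ∎

## 5. Proof of Theorem 2

In this section, constants may depend on $M$. Put $B_k^+=B_k\cap P$, $m_k=c_k\rho_k^{1-n}\le M$, and $\sigma=\sup_km_k\rho_k$.

The function $U_k$ is even in $t$, takes values in $[0,1]$, and is the Green potential in $B_k$ of a positive measure of mass $c_k$ on $\overline{D_k}$. The Poisson kernel and the Green function of the ball therefore give
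$$
C^{-1}m_k\le|\nabla U_k|\le Cm_k\ \text{ on }\partial B_k,\qquad\int U_k\le C\rho_k^2c_k.\tag{5.1}
$$
Set
$$
W=\sum_kU_k,\qquad\ell_k(h)=\tfrac12\int_{\partial B_k\cap P}|\nabla U_k|\,h,\qquad\ell=\sum_k\ell_k,\qquad\gamma^\sharp=\sum_k\frac{c_k}{4|S_k|}1_{S_k}.
$$
Minimality of $U_k$, even reflection and Green's formula give $\int_{B_k^+}\nabla U_k\cdot\nabla h=-2\ell_k(h)$ whenever $h=0$ on $D_k$. Since $\ell_k(1)=c_k/4$, the $L^1$ trace and Poincaré inequalities on $B_k^+$ yield
$$
\Big|\int_H\gamma^\sharp h-\ell(h)\Big|\le C\sum_km_k\|\nabla h\|_{L^1(B_k^+)}.\tag{5.2}
$$
The balls meeting $Q\times(0,\rho)$ have disjoint sections $S_k\subset5Q$, so their capacities sum to at most $C\rho^{n-1}$. With (5.1), this verifies (P1)–(P4) for $\gamma^\sharp$. Proposition 6 gives
$$
\|R_D-R_{\gamma^\sharp}\|+\|R_D-(I+K)R_{\gamma^\sharp}\|^2_{L^2\to V}\le C\rho.\tag{5.3}
$$

**Part (a).** Poincaré's inequality on $S_k$ gives
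$$
\Big|\tfrac14\sum_kc_k\langle g\rangle_k\langle h\rangle_k-\int_H\gamma^\sharp gh\Big|\le C\sigma\rho\|g\|_{H^1(H)}\|h\|_{H^1(H)}.\tag{5.4}
$$
The function $\gamma^\sharp$ vanishes outside $\Gamma\cup X_{2\rho}$. So (2.2) implies
$$
\big|\kappa_{1,1}-\|\gamma^\sharp-\gamma\|_*\big|\le C\rho.\tag{5.5}
$$
Since $K$ is bounded on $V$, (2.4), (5.3) and (5.5) prove (a) with $K$ in place of $K^\sharp$.

To compare the correctors, let $u=R_\gamma f$ and $\psi_k=\hat u-\langle\hat u\rangle_k$. The first inequality in (3.1) holds on each $B_k^+$, with $U_k,\ell_k$ in place of $W,\ell$. With the trace and Poincaré inequalities, it gives
$$\|U_k\psi_k\|_{H^1(B_k^+)}\le C\|\nabla\hat u\|_{L^2(B_k^+)}.$$
Hence $\|(K-K^\sharp)u\|_V^2\le C\rho\|f\|^2$ by Lemma 5. This proves (a).

**Part (b).** Partition $H$ into half-open cubes $Q$, and put
$$\beta_Q=\sum_{x_k\in Q\setminus X_{M\rho}}(\gamma^\sharp1_{S_k}-\gamma1_{\Gamma_k}).$$
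This function is bounded by $C$ and supported in a concentric cube $Q^*$ of side $C\rho$. By hypothesis, $|\int\beta_Q|\le C\rho^n$. The $L^1$ Poincaré inequality gives
$$\Big|\int\beta_Q\,gh\Big|\le C\rho\|gh\|_{W^{1,1}(Q^*)}.$$
These bounds sum to at most $C\rho\|g\|_{H^1}\|h\|_{H^1}$. The remainder $\gamma^\sharp-\gamma1_\Gamma-\sum_Q\beta_Q$ is bounded and vanishes outside $X_{2M\rho}$, so (2.2) gives the same bound for it. By (5.4), $\kappa_{1,1}\le C\rho$.

**Part (c).** Under (K), [1, Lemma 3.7] states that $R_\gamma$ is bounded from $L^2$ to $H^2$ of a fixed strip on either side of $H$. Hence $\|[R_\gamma f]\|_{H^{3/2}(H)}\le C\|f\|$. By (2.3), Lemma 5 and (5.4),
$$\|R_\gamma-R_{\gamma^\sharp}\|\le C(\kappa_{3/2,1}+\sigma\rho).$$
Comparison with the capacity of $B(x_k,d_k)$ gives $\sigma\le C\min\{\rho,\eta^2\}$. In view of (5.3), it remains to show that
$$
\|R_D-R_{\gamma^\sharp}\|\le C\rho^{1/2}\eta\qquad\text{if }\eta\le\rho^{1/2}.\tag{5.6}
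$$

Use the notation of Step 3, with coupling $\gamma^\sharp$. Let $\omega(r)=\min\{1,(\alpha/r)^{n-2}\}$ for $n\ge3$, and $\omega(r)=\min\{1,\ln r/\ln\alpha\}$ for $n=2$. By the maximum principle,
$$U_k(x)\le\omega(|x-x_k|/\rho_k)\le\omega(t/\rho)\quad\text{on }B_k^+.$$
Direct integration shows that both $\int_0^1\omega$ and $\|\omega(|\cdot|)\|_{L^{\max(n,3)}(B(0,1))}$ are at most $C\eta$. It follows that
$$
\int_PW(|\nabla\phi|^2+\phi^2)\le C\rho\eta,\qquad\|Wh\|_{L^2(P)}\le C\eta\|h\|_P.\tag{5.7}
$$
The first bound uses Lemma 5 on the superlevel sets of $\omega(t/\rho)$. The second uses the Hölder and Sobolev inequalities on each $B_k^+$.

We have $\|h\|^2_{L^2(B_k^+)}\le C\rho_k(\|h\|^2_{L^2(S_k)}+\|\nabla h\|^2_{L^2(B_k^+)})$ and $m_k^2\rho_k\le C\eta^2$. So (5.2) gives
$$
|\delta(\phi\psi)|\le C\eta,\qquad|\delta(\phi^2)|\le C\eta\rho^{1/2}.
$$
Since $W\phi$ vanishes on the upper hemispheres, we also have
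$$\|\gamma^\sharp W\phi\|^2_{L^2(H)}\le C\sum_km_k^2\rho_k\|\partial_t(W\phi)\|^2_{L^2(B_k^+)}\le C\eta^2.$$
Test the equation for $u$ with $Kv$, and use the result to eliminate the middle term of (3.10):
$$
(e,v)_V=\delta(\phi\psi)+(f,Kv)+\int_H\gamma^\sharp W\phi\psi+\int_PW(\nabla\phi\cdot\nabla\psi+\phi\psi).
$$
The preceding bounds give $\|e\|_V^2\le C(\eta^2+\rho\eta)$. Also $\|Ku\|\le C\eta\rho^{1/2}$ by (5.7). Substituting in (3.11) proves (5.6). ∎

## 6. Proof of Theorem 3

We place two holes in each period cell and show that their interaction changes the coupling at first order.

**The sieve.** Let $T\subset H$ be a disc centred at $0$ with capacity $2\varepsilon^{n-1}$. For $n\ge3$ we use Newtonian capacity, as in [1, §4.2]. For $n=2$ we use capacity relative to $B(0,\varepsilon)$. The radius of $T$ is $o(\varepsilon)$. For fixed $a\in(0,1)$,
$$
2\varepsilon^{n-1}\le\operatorname{cap}(T;B(0,a\varepsilon))\le2\varepsilon^{n-1}(1+C_a\varepsilon).\tag{6.1}
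$$
The lower bound is monotonicity. For the upper bound, use the competitor $(U-s)_+/(1-s)$, where $U$ is the equilibrium potential of $T$ and $s=\max_{|x|=a\varepsilon}U\le C_a\varepsilon$.

Fix $\theta\in(0,1/8]$, to be chosen below. Place translates of $T$ at the points $\varepsilon(j\pm\theta\mathbf e_1)$, $j\in\mathbb Z^{n-1}$. Take $\rho_k=\rho=\theta\varepsilon/2$, and let the $\Gamma_k$ be the corresponding halves of the period cubes. By (6.1), for small $\varepsilon$ both (K) and the hypothesis of Theorem 2(b) hold, with $\gamma=1$ and $M=M(\theta)$.

**The $L^2$ lower bound.** Consider one pair of holes in $B=B(0,\varepsilon/2)$. Let $U',U''$ be the equilibrium potentials in $B$ of the two holes separately. By (6.1), their common capacity satisfies $c'\le2\varepsilon^{n-1}(1+C_1\varepsilon)$, with $C_1$ independent of $\theta$. Let $U^*$ and $c^*$ be the potential and the capacity of the pair.

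For small $\varepsilon$, the Green function of $B$ between points of the two holes is at least $\Lambda\varepsilon^{2-n}$, where $\Lambda=\Lambda(\theta)\to\infty$ as $\theta\to0$. Thus $U'+U''\ge1+c'\Lambda\varepsilon^{2-n}$ on the pair. The variational inequality for $U^*$ gives
$$
(1+c'\Lambda\varepsilon^{2-n})c^*\le(\nabla U^*,\nabla(U'+U''))=2c'.
$$
If $\Lambda>C_1$ and $\varepsilon$ is small, it follows that
$$
\gamma^*:=\frac{c^*}{4\varepsilon^{n-1}}\le\frac{1+C_1\varepsilon}{1+2\Lambda\varepsilon}\le1-\Lambda\varepsilon .
$$
Now regard each pair as a single hole in $B(\varepsilon j,\varepsilon/2)$. Theorem 2(b), with the full period cubes as cells, gives $\|R_D-R_{\gamma^*}\|\le C_2\varepsilon$, with $C_2$ independent of $\theta$.

The range of $R_1$ is dense in $V$. So we may fix $f$ with $\|f\|=1$ such that $u=R_1f$ has $J:=\int_H[u]^2>0$. Using $u$ as a competitor in the variational problem for $R_{\gamma^*}f$ gives
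$$(R_{\gamma^*}f,f)\ge(R_1f,f)+(1-\gamma^*)J.$$
Hence $\|R_D-R_1\|\ge(J\Lambda-C_2)\varepsilon$. Fixing $\theta$ small enough proves the first bound.

**The $H^1$ lower bound.** Let $a_k=\langle[u]\rangle_k$. By Theorem 2(b) and Lemma 5, $\frac14\sum c_ka_k^2\to J$. Choose $0\le h_0\in C_c^\infty(B(\mathbf e_n,1/2))$ with $h_0(\mathbf e_n)>0$. Put $h_k(x)=h_0((x-x_k)/\rho)$ and $h=\sum a_kh_k$. Then $\|h\|_V^2\le C/\rho$.

Since $[h]=0$, we have $(R_Df-u,h)_V=0$. On the other hand, (5.1) gives, for small $\rho$,
$$
(K^\sharp u,h)_V=\sum_ka_k^2\Big(\ell_k(h_k)-\tfrac12\int U_kh_k\Big)\ge(C^{-1}-C\rho^2)\sum_kc_ka_k^2\ge c .
$$
Therefore $\|R_Df-u-K^\sharp u\|_V\ge c\rho^{1/2}$. ∎

## 7. Proof of Theorem 4

Sufficiency follows from Theorem 1 and (2.4). We prove necessity.

Let $a_\gamma(u,v)=(\nabla u,\nabla v)+\int_\Gamma\gamma[u][v]$, and let $a_D$ be the restriction of $a_0$ to $V_D$. For any of these forms $a$, with associated operator $A$, and for $\lambda\ge1$, put
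$$
a^\lambda(w)=\min_{v\in\operatorname{dom}a}\{a(v,v)+\lambda\|v-w\|^2\}=\lambda\|w\|^2-\lambda^2((A+\lambda)^{-1}w,w).
$$
For fixed $\lambda$, norm resolvent convergence implies convergence of $a^\lambda(w)$, uniformly on bounded subsets of $L^2$.

Fix $\psi\in C_c^\infty(B(0,\rho_0))$. For $z\in H$, put $\psi_z=\psi(\cdot-z)$ and $w_z=\psi_z1_{\{t>0\}}\in V$. Write $|v|_\lambda^2=\|\nabla v\|^2+\lambda\|v\|^2$. We use Green's formula in the chart at $z$, and the trace inequality $\|v\|^2_{L^2(\partial G')}\le C\|v\|\|v\|_{H^1(G')}$ for Lipschitz epigraphs $G'$. They give
$$
|a_{\gamma'}(w_z,v)|\le C_{\psi,M}\lambda^{-1/4}|v|_\lambda\qquad(v\in V,\ 0\le\gamma'\le M),\tag{7.1}
$$
uniformly in $z$.

**Step 1: the capacity densities are bounded.** Suppose that $R_{D_j}\to R_\gamma$ in norm. Fix a small $\rho$. Choose $0\le\psi\le1$ supported in $B(0,2\sqrt n\rho)$ and equal to $1$ on $B(0,\sqrt n\rho)$. Let $w_z+v\in V_{D_j}$ be the minimiser for $a_{D_j}^\lambda(w_z)$. As $j\to\infty$, we have $a^\lambda_{D_j}(w_z)\le a_\gamma(w_z,w_z)+o(1)$ uniformly in $z$. This says that
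$$
|v|_\lambda^2+2a_0(w_z,v)\le\int_\Gamma\gamma\psi_z^2+o(1).
$$
By (7.1), we can fix $\lambda\ge\rho^{-2}$ so large that $|v|_\lambda^2\le C(1+\|\gamma\|_\infty)\rho^{n-1}$ for all large $j$ and all $z$.

Let $Q$ be the cube centred at $z$. The function $h=-(1-t/\rho)\hat v$ equals $1$ on $D_j\cap Q$ and vanishes at $t=\rho$. By (2.1), $\int_P|\nabla h|^2\le C|v|_\lambda^2$. Therefore
$$\limsup_jM_\rho(D_j)\le C(1+\|\gamma\|_\infty)$$
for every small $\rho$. Choosing $\rho_j\to0$ slowly enough, we get $\sup_jM_{\rho_j}(D_j)<\infty$. By Theorem 1, the couplings $\gamma_j=\gamma_{D_j,\rho_j}$ are uniformly bounded, and $\|R_{\gamma_j}-R_\gamma\|\to0$.

**Step 2: convergence of bounded couplings.** Let $\gamma_j\ge0$ be any uniformly bounded sequence with $\|R_{\gamma_j}-R_\gamma\|\to0$, and put $\beta_j=(\gamma_j-\gamma)1_\Gamma$. By (7.1),
$$0\le a_{\gamma'}(w_z,w_z)-a_{\gamma'}^\lambda(w_z)\le C_{\psi,M}\lambda^{-1/2}.$$
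Letting first $j\to\infty$ and then $\lambda\to\infty$, we obtain $\sup_z|\int_H\beta_j\psi_z^2|\to0$.

Choose $\psi$ so that $\psi^2|_H$ is an even mollifier $\xi_r$ of radius $r$. Then $\|\xi_r*\beta_j\|_\infty\to0$. Since $\|gh-\xi_r*(gh)\|_{L^1}\le r\|\nabla(gh)\|_{L^1}$, we have
$$\|\beta_j\|_*\le\|\xi_r*\beta_j\|_\infty+2r\|\beta_j\|_\infty.$$
As $r$ is arbitrary, $\|\beta_j\|_*\to0$. This proves the first assertion.

**Step 3: separated sieves.** By (5.3), (2.4), Step 2 and (5.5), norm resolvent convergence is equivalent to $\kappa_{1,1}\to0$. The Cauchy–Schwarz inequality shows that $\kappa_{0,0}$ is bounded. Splitting $g$ and $h$ at frequency $N$ gives, for all $s,s',r,r'>0$,
$$\kappa_{s,s'}\le C_N\kappa_{r,r'}+C(N^{-s}+N^{-s'})\kappa_{0,0}.$$
Hence $\kappa_{1,1}\to0$ if and only if $\kappa_{3/2,1/2}\to0$. ∎
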